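\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Law}{\mathcal{L}}

\title{A short solution of the rank-based mean field game\\ in the strong formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bayraktar and Zhang that the rank-based mean field game has an equilibrium which yields an approximate Nash equilibrium of the $N$-player game, with or without common noise. For rewards that are $\alpha$-H\"older in the rank, the proof improves the error from $O(N^{-\alpha/2})$ to $O(N^{-\alpha})$. It also gives uniqueness without the Lasry--Lions condition when there is no common noise.
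\end{abstract}

\noindent\textbf{Keywords:} mean field games; rank-based reward; common noise; approximate Nash equilibrium; change of measure.

\noindent\textbf{AMS MSC:} 60H; 91A.

\section{Introduction}

The theory of mean field games, which began with \cite{LL} and \cite{HMC}, replaces a large symmetric game by a control problem for one player together with a consistency condition. A solution of the limiting problem is expected to give nearly optimal strategies in the finite game. Bayraktar and Zhang \cite{BZ16} proved this, with a rate, for a competition in which players are paid according to their terminal rank and may be exposed to a common noise. Our aim is to prove their theorem by a shorter and more elementary argument.

Rank-based interactions were proposed in \cite{GLL} and treated in the weak formulation in \cite{CL}. The proof in \cite{BZ16} combines a verification theorem, Schauder's theorem in a Wasserstein space, the Dvoretzky--Kiefer--Wolfowitz inequality and the translation argument of Lacker and Webster \cite{LW}. The closest later work is \cite{BZ21}, which uses Schr\"odinger bridges to compute the best response and, for purely rank-based rewards, the equilibrium. It refers to \cite{BZ16} for strong solutions and for the $N$-player game. Alasseur et al.\ \cite{ABDJ} state the equation for the equilibrium quantiles for general bounded rewards and solve it when the reward is a function of rank plus a linear function of position. For general existence they too refer to Schauder's theorem.

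Our proof rests on one inequality, the easy half of the Bou\'e--Dupuis formula \cite{BD}, which follows from Girsanov's theorem and Jensen's inequality. Its case of equality, the drift of F\"ollmer \cite{Fo} (see also \cite{Le}), solves the control problem. A similar change of measure was used for a hitting time game in \cite{BCZ}, and \cite{BZ21} notes that it adapts to the present game. These ingredients are known, as are the passage to quantiles and the translation argument, and we include their proofs.

Two steps appear to be new. First, we apply the same inequality directly to a deviating player in the $N$-player game. This bounds her gain by the second moment of a binomial fluctuation, so no uniform estimate on the empirical distribution is needed, and the exponent in the rate is doubled. (Errors of order $1/N$ are known for linear-quadratic games \cite{HY}.) Second, we solve the quantile equation by shooting. The intermediate value theorem then takes the place of Schauder's theorem and of the stability estimates that it requires, and uniqueness follows in a few lines.

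The paper is arranged as follows. Section~\ref{sec:game} describes the game. Section~\ref{sec:idio} treats existence, uniqueness and the $N$-player approximation without common noise. Section~\ref{sec:common} adds the common noise and ends with the main result, Theorem~\ref{thm:common}.

\section{The $N$-player game}\label{sec:game}

The model is that of \cite{BZ16}. Fix $T,c,\sigma>0$ and $\sigma_0\ge0$. Let $(B_1,\dots,B_N,W)$ be an $(N+1)$-dimensional Brownian motion on a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\in[0,T]},\PP)$ satisfying the usual conditions. A control $a$ is \emph{admissible} if it is progressively measurable and $\E\int_0^T|a_t|\,dt<\infty$. In particular, a control may depend on all the noises, including $W$, even when $\sigma_0=0$. If player $i$ uses the control $a_i$, her state is
\[
X_{i,t}=\int_0^t a_{i,s}\,ds+\sigma B_{i,t}+\sigma_0W_t .
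\]

The reward $R:\RR\times[0,1]\to\RR$ is bounded, continuous and non-decreasing in each variable. Under the profile $\mathbf a=(a_1,\dots,a_N)$, the payoff of player $i$ is
\begin{equation}\label{eq:payoff}
J_i(\mathbf a)=\E\left[R\Big(X_{i,T},\frac1N\sum_{j=1}^N1_{\{X_{j,T}\le X_{i,T}\}}\Big)-\int_0^Tca_{i,t}^2\,dt\right]\in[-\infty,\infty).
\end{equation}
The reward is called \emph{purely rank-based} if $R(x,r)=R(r)$ does not depend on $x$.

For a probability measure $\mu$ on $\RR$, let $F_\mu$ be its distribution function and set $R_\mu(x):=R(x,F_\mu(x))$. We write $\Law(\cdot)$ for the law of a random variable, and
\[
\kappa:=2c\sigma^2,\qquad \gamma:=\mathcal N(0,\sigma^2T),\qquad \Gamma:=F_\gamma .
\]

\section{Mean field approximation without common noise}\label{sec:idio}

Let $\sigma_0=0$, and let $B$ be any one of the $B_i$. Given the terminal distribution $\mu$ of the population, a representative player solves
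\begin{equation}\label{eq:control}
\sup_a\E\left[R_\mu(X_T)-\int_0^Tca_t^2\,dt\right],\qquad X_t=\int_0^ta_s\,ds+\sigma B_t,
\end{equation}
over admissible controls. We begin with an upper bound. It allows the reward to depend on the noises of the other players, which will be needed in Section~\ref{sec:nash}.

\begin{lemma}\label{lem:upper}
Let $\xi$ be a random vector that is a measurable function of the Brownian motions other than $B$, and let $G$ be a bounded Borel function. For every admissible $a$, with $X$ as in \eqref{eq:control},
\begin{equation}\label{eq:upper}
\E\left[G(X_T,\xi)-\int_0^Tca_t^2\,dt\right]\le\kappa\log\E\int_\RR e^{G(x,\xi)/\kappa}\,\gamma(dx).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\E\int_0^Ta_t^2\,dt<\infty$, since otherwise the left side is $-\infty$. Set
\begin{equation}\label{eq:D}
D_t:=\exp\left(-\frac1\sigma\int_0^ta_s\,dB_s-\frac1{2\sigma^2}\int_0^ta_s^2\,ds\right),
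\end{equation}
and suppose first that $D$ is a martingale. By Girsanov's theorem, under $d\Q:=D_T\,d\PP$ the process $X/\sigma$ and the other noises together form a Brownian motion. Hence $(X_T,\xi)$ has law $\gamma\otimes\Law(\xi)$ under $\Q$, and by Jensen's inequality the right side of \eqref{eq:upper} is
\[
\kappa\log\E\big[D_Te^{G(X_T,\xi)/\kappa}\big]\ge\E\big[G(X_T,\xi)+\kappa\log D_T\big]=\E\left[G(X_T,\xi)-\int_0^Tca_t^2\,dt\right].
\]
In general, set $a$ to zero once $\int_0^ta_s^2\,ds$ reaches $n$. The modified control satisfies Novikov's condition, and hence \eqref{eq:upper}. Almost surely it coincides with $a$ for all large $n$, so dominated convergence gives \eqref{eq:upper} for $a$.
\end{proof}

Next we show that the bound is attained for the reward $R_\mu$. Define
\[
u(t,x):=\E\big[e^{R_\mu(x+\sigma B_{T-t})/\kappa}\big],\qquad Z:=u(0,0),\qquad a^*(t,x;\mu):=\sigma^2\frac{u_x(t,x)}{u(t,x)}\quad(t<T).
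\]
This is the feedback $v_x/(2c)$ of \cite{BZ16}, where $v=\kappa\log u$.

\begin{lemma}\label{lem:best}
The equation
\begin{equation}\label{eq:sde}
dX_t=a^*(t,X_t;\mu)\,dt+\sigma\,dB_t,\qquad X_0=0,
\end{equation}
has a unique strong solution on $[0,T]$. The control $a_t=a^*(t,X_t;\mu)$ is admissible and optimal in \eqref{eq:control}, its payoff is $\kappa\log Z$, and
\begin{equation}\label{eq:law}
\Law(X_T)(dx)=Z^{-1}e^{R_\mu(x)/\kappa}\,\gamma(dx).
\end{equation}
\end{lemma}

\begin{proof}
The function $u$ lies between two positive constants. Being a Gaussian convolution of a bounded function, it is smooth for $t<T$ and solves $u_t+\frac12\sigma^2u_{xx}=0$, and $u_x,u_{xx}$ are bounded on $[0,t]\times\RR$ for each $t<T$. On these sets $a^*$ is therefore bounded and Lipschitz in $x$, so \eqref{eq:sde} has a unique strong solution on $[0,T)$. With $D$ as in \eqref{eq:D}, It\^o's formula gives
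\[
\log\frac{u(t,X_t)}{Z}=\frac1\sigma\int_0^ta_s\,dB_s+\frac1{2\sigma^2}\int_0^ta_s^2\,ds=-\log D_t,\qquad t<T.
\]
The left side is bounded uniformly in $t$. Taking expectations, we get $\E\int_0^Ta_s^2\,ds<\infty$. Thus $a$ is admissible, $X$ and $D$ extend continuously to time $T$, and $D$ is a bounded martingale.

Under $d\Q:=D_T\,d\PP$ the process $X/\sigma$ is a Brownian motion. By martingale convergence,
\[
u(t,X_t)=\E^{\Q}\big[e^{R_\mu(X_T)/\kappa}\,\big|\,X_s,\ s\le t\big]\longrightarrow e^{R_\mu(X_T)/\kappa}\quad\text{a.s. as }t\uparrow T.
\]
Hence $d\PP/d\Q=1/D_T=Z^{-1}e^{R_\mu(X_T)/\kappa}$. Since $X_T$ has law $\gamma$ under $\Q$, this proves \eqref{eq:law}. It also shows that the payoff $\E[R_\mu(X_T)+\kappa\log D_T]$ equals $\kappa\log Z$, which is optimal by Lemma~\ref{lem:upper}.
\end{proof}

\subsection{Existence of an equilibrium}

As in \cite{BZ16}, we call $\mu$ an \emph{equilibrium measure} if the solution of \eqref{eq:sde} satisfies $\Law(X_T)=\mu$. By \eqref{eq:law}, this holds if and only if
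\begin{equation}\label{eq:fixed}
\mu(dx)=Z^{-1}e^{R(x,F_\mu(x))/\kappa}\,\gamma(dx)
\end{equation}
for some $Z>0$, which is then necessarily $u(0,0)$. Following \cite{BZ21}, we take the rank as the independent variable. Put
\[
h(r,y):=e^{-R(\Gamma^{-1}(y),\,r)/\kappa},\qquad r\in[0,1],\ y\in(0,1),
\]
and extend $h(r,\cdot)$ to $y\le0$ and $y\ge1$ by its limits at $0$ and $1$. Then $h$ is measurable in $r$, is continuous and non-increasing in $y$, and takes values in $[1/K,K]$, where $K:=e^{\|R\|_\infty/\kappa}$. Consider the equation
\begin{equation}\label{eq:ode}
y(r)=Z\int_0^rh(s,y(s))\,ds,\qquad r\in[0,1].
\end{equation}

\begin{lemma}\label{lem:ode}
A probability measure $\mu$ satisfies \eqref{eq:fixed} if and only if $F_\mu=y^{-1}\circ\Gamma$ for a solution $y$ of \eqref{eq:ode} with $y(1)=1$.
\end{lemma}

\begin{proof}
Either condition makes $F_\mu$ a $C^1$ bijection of $\RR$ onto $(0,1)$ with positive derivative. Indeed, \eqref{eq:fixed} shows that $F_\mu$ is continuous, and then that its density is continuous and positive. Under the second condition, $y$ increases strictly from $0$ to $1$ and $h$ is continuous on $[0,1]\times(0,1)$, so $y$ is $C^1$ on $(0,1)$ with $y'>0$.

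For such an $F_\mu$, the function $y=\Gamma\circ F_\mu^{-1}$ increases from $0$ to $1$, and at $r=F_\mu(x)$ we have
\[
y'(r)=\Gamma'(x)/F_\mu'(x),\qquad h(r,y(r))=e^{-R_\mu(x)/\kappa}.
\]
So \eqref{eq:fixed} says exactly that $y'=Zh(r,y)$ on $(0,1)$.
\end{proof}

For a purely rank-based reward, \eqref{eq:ode} is just an integral. The equilibrium measure is then given by the formula of \cite{BZ21}:
\begin{equation}\label{eq:explicit}
F_\mu=y^{-1}\circ\Gamma,\qquad y(r)=\frac{\int_0^re^{-R(s)/\kappa}\,ds}{\int_0^1e^{-R(s)/\kappa}\,ds}.
\end{equation}
This is the only case needed in Section~\ref{sec:common}. For general rewards we use Carath\'eodory's existence theorem \cite[Chapter~2, \S1]{CoL}: if $f:[0,1]\times\RR\to\RR$ is bounded, measurable in the first variable and continuous in the second, then $y(r)=\int_0^rf(s,y(s))\,ds$ has a solution on $[0,1]$.

\begin{theorem}\label{thm:exist}
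There is an equilibrium measure.
\end{theorem}

\begin{proof}
Equation \eqref{eq:ode} has a solution for every $Z>0$. Let $y,\tilde y$ be solutions with parameters $Z,\tilde Z$. Since $h$ is non-increasing in $y$, almost everywhere on $\{y>\tilde y\}$ we have $(y-\tilde y)'\le(Z-\tilde Z)h(r,\tilde y)\le K(Z-\tilde Z)^+$. Integrating from the last preceding zero of $y-\tilde y$ gives
\begin{equation}\label{eq:compare}
y-\tilde y\le K(Z-\tilde Z)^+\quad\text{on }[0,1].
\end{equation}
So the solution $y_Z$ is unique, and it is non-decreasing and Lipschitz in $Z$. As $Z/K\le y_Z(1)\le KZ$, the intermediate value theorem provides a $Z$ with $y_Z(1)=1$. Now apply Lemma~\ref{lem:ode}.
\end{proof}

\subsection{Uniqueness of the equilibrium}

In \cite{BZ16} uniqueness is obtained under a monotonicity condition of Lasry--Lions type. The standing assumptions on $R$ are already enough.

\begin{proposition}\label{prop:unique}
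The equilibrium measure is unique.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ode} and \eqref{eq:compare}, it suffices to rule out $y_Z(1)=y_{\tilde Z}(1)=1$ with $Z<\tilde Z$. Since $R$ is continuous and non-decreasing in each variable, $R(x,r)\to\sup R$ as $(x,r)\to(\infty,1)$. By \eqref{eq:ode}, the left derivatives of $y_Z$ and $y_{\tilde Z}$ at $r=1$ would therefore be $Ze^{-\sup R/\kappa}$ and $\tilde Ze^{-\sup R/\kappa}$. The first is smaller, so $y_Z>y_{\tilde Z}$ just to the left of $1$. This contradicts \eqref{eq:compare}.
\end{proof}

\subsection{Approximate Nash equilibrium for $N$ players}\label{sec:nash}

We use the same notion of approximate equilibrium and the same regularity assumption as \cite{BZ16}.

\begin{definition}
A profile $\mathbf a$ of admissible controls is an \emph{$\epsilon$-Nash equilibrium} if $J_i(\mathbf a^{i,\beta})\le J_i(\mathbf a)+\epsilon$ for every $i$ and every admissible $\beta$. Here $\mathbf a^{i,\beta}$ is the profile obtained from $\mathbf a$ by replacing $a_i$ with $\beta$.
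\end{definition}

\begin{assumption}\label{ass:holder}
For some $L>0$ and $\alpha\in(0,1]$, we have $|R(x,r)-R(x,r')|\le L|r-r'|^\alpha$ for all $x\in\RR$ and $r,r'\in[0,1]$.
\end{assumption}

\begin{theorem}\label{thm:nash}
Suppose Assumption~\ref{ass:holder} holds, and let $\mu$ be the equilibrium measure. Let $X_i^\circ$ solve \eqref{eq:sde} with $B=B_i$, and put $\bar a_{i,t}:=a^*(t,X^\circ_{i,t};\mu)$. Then for every $N$ the profile $\bar{\mathbf a}=(\bar a_1,\dots,\bar a_N)$ is an $\epsilon_N$-Nash equilibrium, where
\begin{equation}\label{eq:eps}
\epsilon_N:=\frac{L^2e^{L/\kappa}}{2\kappa}\,N^{-\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
Each $Y_j:=X^\circ_{j,T}$ is a function of $B_j$, so the $Y_j$ are independent with law $\mu$. Fix $i$ and put $\xi:=(Y_j)_{j\ne i}$. If player $i$ finishes at $x$, her rank and her reward are
\[
\hat F(x):=\frac1N\Big(1+\sum_{j\ne i}1_{\{Y_j\le x\}}\Big),\qquad G(x,\xi):=R(x,\hat F(x)).
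\]
Let $\Delta:=G(Y_i,\xi)-R_\mu(Y_i)$, so that $|\Delta|\le L$. By Lemma~\ref{lem:best},
\[
J_i(\bar{\mathbf a})=\kappa\log Z+\E\Delta .
\]
By \eqref{eq:fixed} we have $\gamma=Ze^{-R_\mu/\kappa}\mu$, and $Y_i$ has law $\mu$ and is independent of $\xi$. So Lemma~\ref{lem:upper} gives, for every admissible $\beta$,
\[
J_i(\bar{\mathbf a}^{i,\beta})\le\kappa\log\E\int_\RR e^{G(x,\xi)/\kappa}\,\gamma(dx)=\kappa\log Z+\kappa\log\E e^{\Delta/\kappa}.
\]
Subtracting, and using $\log z\le z-1$ and $e^z-1-z\le\frac12z^2e^{|z|}$, we obtain
\begin{equation}\label{eq:gain}
J_i(\bar{\mathbf a}^{i,\beta})-J_i(\bar{\mathbf a})\le\kappa\,\E\big[e^{\Delta/\kappa}-1-\Delta/\kappa\big]\le\frac{e^{L/\kappa}}{2\kappa}\,\E\Delta^2 .
\end{equation}
Given $Y_i$, the variable $N\hat F(Y_i)-1$ is binomial with parameters $N-1$ and $p:=F_\mu(Y_i)$. Hence
\begin{equation}\label{eq:binomial}
\E\big[(\hat F(Y_i)-p)^2\big]=\frac{\E\big[(N-1)p(1-p)+(1-p)^2\big]}{N^2}\le\frac1N .
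\end{equation}
By Assumption~\ref{ass:holder} and Jensen's inequality, $\E\Delta^2\le L^2\,\E|\hat F(Y_i)-p|^{2\alpha}\le L^2N^{-\alpha}$.
\end{proof}

\begin{remark}
The proof also shows that $J_i(\bar{\mathbf a})$ is within $|\E\Delta|\le LN^{-\alpha/2}$ of the mean field value $\kappa\log Z$. The incentive to deviate is of smaller order because the term linear in $\Delta$ cancels in \eqref{eq:gain}.

Without Assumption~\ref{ass:holder}, the bound \eqref{eq:gain} holds with $2\|R\|_\infty$ in place of $L$. Since $R$ is bounded and uniformly continuous on compact sets, \eqref{eq:binomial} still gives $\E\Delta^2\to0$. So $\bar{\mathbf a}$ is an $o(1)$-Nash equilibrium in that case too.
\end{remark}

\section{Mean field approximation with common noise}\label{sec:common}

Now let $\sigma_0>0$ and, as in \cite{BZ16}, let the reward be purely rank-based. The terminal distribution of the population is now a $\sigma(W)$-measurable random measure $\mu$, and the representative player solves
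\begin{equation}\label{eq:controlcn}
\sup_a\E\left[R_\mu(X_T)-\int_0^Tca_t^2\,dt\right],\qquad X_t=\int_0^ta_s\,ds+\sigma B_t+\sigma_0W_t .
\end{equation}
We call $\mu$ an equilibrium if $\Law(X_T\,|\,W)=\mu$ under an optimal control. The idea of translating by the common noise is due to Lacker and Webster \cite{LW}. Their theorem is not needed here, because the controls in Section~\ref{sec:idio} were already allowed to depend on $W$.

Let $\bar\mu$ be the equilibrium measure without common noise, given by \eqref{eq:explicit}. Let $X^\circ$ and $X^\circ_i$ solve \eqref{eq:sde} for $\bar\mu$, driven by $B$ and $B_i$ respectively.

\begin{proposition}\label{prop:common}
The random measure $\mu:=\bar\mu(\,\cdot-\sigma_0W_T)$ is an equilibrium, with optimal control $a^*(t,X^\circ_t;\bar\mu)$.
\end{proposition}

\begin{proof}
For every control we have $R_\mu(X_T)=R_{\bar\mu}(X_T-\sigma_0W_T)$. So \eqref{eq:controlcn} is the problem \eqref{eq:control} for $\bar\mu$, and the stated control is optimal by Lemma~\ref{lem:best}. Under this control $X_T=X^\circ_T+\sigma_0W_T$, where $X^\circ_T$ has law $\bar\mu$ and is independent of $W$. Hence $\Law(X_T\,|\,W)=\mu$.
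\end{proof}

\begin{theorem}\label{thm:common}
Suppose Assumption~\ref{ass:holder} holds. Then the controls $\bar a_{i,t}:=a^*(t,X^\circ_{i,t};\bar\mu)$, $i=1,\dots,N$, form an $\epsilon_N$-Nash equilibrium of the $N$-player game with common noise, where $\epsilon_N=O(N^{-\alpha})$ is given by \eqref{eq:eps}. In particular, they form an $O(N^{-\alpha/2})$-Nash equilibrium.
\end{theorem}

\begin{proof}
Adding $\sigma_0W_T$ to all terminal states changes no rank. So for every admissible profile, the payoffs \eqref{eq:payoff} are the same as for $\sigma_0=0$. The admissible controls are also the same, and Theorem~\ref{thm:nash} applies.
\end{proof}

\end{document}
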